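\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ac}{\alpha_{\mathrm{crit}}}
\newcommand{\dl}{\frac{d\lambda}{\lambda}}

\title{Two-sided $L^p-L^q$ estimates and the critical exponent\\ for the plate equation with mass term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all pairs $1\le p,q\le\infty$ for which the solution operator of $u_{tt}+\Delta^2u+u=0$ maps $L^p(\R^n)$ into $L^q(\R^n)$, and we find its norm, up to constants, at every time. This settles the cases left open in a theorem of Arias Junior, Aslan, Lagioia and Ebert. At their two exceptional pairs the exact loss is $(\log t)^{1/3}$, in place of $(\log t)^{1/2}$. We then find, in every dimension, the critical exponent for small integrable data and source terms with $|f(t,x,u)|\lesssim|u|^\alpha$. It is the larger of $1+4/n$ and the positive root of $n\alpha^2-(n+2)\alpha-6=0$. Above it, in the energy subcritical range, small solutions are global and scatter. At and below it, arbitrarily small data fail to give a global solution for $f=b(t)|u|^\alpha$ with a suitable bounded coefficient $b$.

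\medskip
\noindent\textbf{AMS Classification (2020)} 35L30; 35L76; 35B33; 35B44; 42B15.
\end{abstract}

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{lin}
\begin{cases}
u_{tt}+\Delta^2u+u=0, & (t,x)\in(0,\infty)\times\R^n,\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x), & x\in\R^n.
\end{cases}
\end{equation}
Its solution is $u^{\rm lin}=\partial_tK(t)*u_0+K(t)*u_1$, where
\[
\widehat K(t,\xi)=\frac{\sin(t\omega(\xi))}{\omega(\xi)},\qquad \omega(\xi)=\sqrt{1+|\xi|^4}.
\]
The $L^p-L^q$ theory of the Klein--Gordon equation is due to Marshall, Strauss and Wainger \cite{MSW}, and that of the plate equation without mass follows from the work of Miyachi \cite{Mi}. For \eqref{lin}, the conjugate line $q=p'$ was treated in \cite{Le,GPW}. Put
\[
d(p,q)=\frac n2\Big|\frac1p+\frac1q-1\Big|,\qquad
\Gamma(p,q)=n\min\Big\{\frac14\Big(\frac1p-\frac1q\Big),\ \frac12-\frac1q,\ \frac1p-\frac12\Big\}.
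\]
The main theorem of \cite{AALE} bounds the $L^p-L^q$ norm of $K(t)*$ by $t^{1-\frac n2(\frac1p-\frac1q)}$ for $t<1$ and by $t^{-\Gamma(p,q)}$ for $t\ge1$. It assumes that $p\le q$ and $d(p,q)<1$, or that $d(p,q)=1$ and $1<p\le2\le q<\infty$. At $(p,q)=(1,3)$ and $(3/2,\infty)$ it has an extra factor $(\log t)^{1/2}$. The large time lower bounds in \cite{Le,AALE} concern a sequence of times and contain no logarithm. More recently, anisotropic and damped models were covered in \cite{DEL} for $1\le p\le2\le q\le\infty$; the ranges $q<2$ and $p>2$ are expressly left aside there.

Our first aim is to complete this theory. We decide what happens on the whole boundary $d(p,q)=1$, find the exact logarithmic factor, and prove matching lower bounds at all times. For fixed $t$ the range is the one found by Miyachi in the massless case. The main issue is the dependence on $t$, which cannot be read off by scaling.

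Our second aim is to find the critical exponent for
\begin{equation}\label{nl}
\begin{cases}
u_{tt}+\Delta^2u+u=f(t,x,u), & (t,x)\in(0,\infty)\times\R^n,\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x), & x\in\R^n,
\end{cases}
\end{equation}
where $f$ is real and measurable and, for some $\alpha>1$,
\begin{equation}\label{f}
f(t,x,0)=0,\qquad |f(t,x,u)-f(t,x,v)|\le C|u-v|(|u|+|v|)^{\alpha-1}.
\end{equation}
In this class there is in general no conserved energy, so global existence must come from dispersion. The argument of Strauss \cite{Str} on the conjugate line, carried out for the plate equation in \cite{GPW}, needs $n\alpha(\alpha-1)>4(\alpha+1)$. The $L^1-L^q$ argument of \cite{AALE} needs $n\le4$ and $\alpha>\max\{1+4/n,\,2+2/n\}$. We show that the true threshold is
\begin{equation}\label{crit}
\ac(n)=\max\Big\{1+\frac4n,\ \frac{n+2+\sqrt{n^2+28n+4}}{2n}\Big\}.
\end{equation}
The second number is the positive root of $n\alpha(\alpha-1)=2(\alpha+3)$. For $n\ge3$ it lies strictly between $1+4/n$ and $3$, while $\ac=1+4/n$ for $n=1,2$. For $n=3,4,5$, the earlier exponents $8/3$, $5/2$, $2.16\ldots$ are replaced by $2.47\ldots$, $2.18\ldots$, $2$.

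\medskip
The results are arranged as follows:
\begin{itemize}
\item Theorem \ref{T1} gives the range and the size of the $L^p-L^q$ norm of $K(t)*$. Theorem \ref{T2} extends it to the first datum and to any order of regularity.
\item Theorem \ref{T3} gives global existence and scattering for $\ac<\alpha<\frac{n+4}{[n-4]_+}$.
\item Theorem \ref{T4} gives non-existence of global solutions for $1<\alpha\le\ac$, and Proposition \ref{P5} explains the role of the exponent $2+2/n$.
\end{itemize}

\noindent\textbf{Notations:}
\begin{itemize}
\item We write $A\lesssim B$ if $A\le CB$, and $A\simeq B$ if $A\lesssim B\lesssim A$. Constants never depend on time or on a scale parameter. Also, $1/p+1/p'=1$ and $[a]_+=\max\{a,0\}$.
\item $m(D)g=\mathcal F^{-1}(m\widehat g)$ and $\|m\|_{M_p^q}=\sup\{\|m(D)g\|_{L^q}:g\in\mathcal S,\ \|g\|_{L^p}=1\}$. The real Hardy space is $\mathcal H^1$.
\item $\langle x\rangle=(1+|x|^2)^{1/2}$, $w(x)=\langle x\rangle^{-n-1}$ and $w_R(x)=w(x/R)$.
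\item $\chi$ is smooth, radial and radially nonincreasing, with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. We set $\phi(\xi)=\chi(\xi)-\chi(2\xi)$.
\end{itemize}

\section{Main results}

\subsection{The linear Cauchy problem}

\begin{theorem}\label{T1}
Let $n\ge1$, $1\le p,q\le\infty$ and $t>0$. Then $\widehat K(t,\cdot)\in M_p^q$ if and only if $p\le q$ and
\[
d(p,q)<1,\qquad\text{or}\qquad d(p,q)=1,\ \ p>1,\ \ q<\infty.
\]
For all these pairs,
\begin{equation}\label{short}
\|\widehat K(t,\cdot)\|_{M_p^q}\simeq t^{1-\frac n2(\frac1p-\frac1q)},\qquad 0<t\le1,
\end{equation}
and, for every $t\ge1$,
\begin{equation}\label{long}
\|\widehat K(t,\cdot)\|_{M_p^q}\simeq
\begin{cases}
t^{-n/6}\,(\log(e+t))^{1/3}, & (p,q)=(1,3)\text{ or }(3/2,\infty),\\
t^{-\Gamma(p,q)}, & \text{otherwise}.
\end{cases}
\end{equation}
\end{theorem}

For $s,\theta\in\R$ let $m_{s,\theta}(t,\xi)=\omega^{-s}\sin(t\omega+\theta)$. Thus $\widehat K=m_{1,0}$ and $\partial_t\widehat K=m_{0,\pi/2}$.

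\begin{theorem}\label{T2}
Let $n\ge1$, $1\le p,q\le\infty$ and $t>0$. Then $m_{s,\theta}(t,\cdot)\in M_p^q$ if and only if $p\le q$ and one of the following holds:
\[
d(p,q)<s;\qquad d(p,q)=s,\ \ p>1,\ \ q<\infty;\qquad s=0,\ \ (p,q)=(1,\infty).
\]
For all these pairs, \eqref{long} holds with $m_{s,\theta}$ in place of $\widehat K$.
\end{theorem}

\begin{remark}
For $n=3,4$, no pair with $d(p,q)=1$ is covered in \cite{AALE}. For every $n\ge3$, Theorem \ref{T1} contains the endpoint $|1/p-1/2|=1/n$ of $L^p$ boundedness, where the norm is $\simeq t$ for all $t>0$.
\end{remark}

\begin{remark}
The logarithm reflects the tail $|x|^{-n/3}$ of the kernel of $e^{it\Delta^2}$, see \cite{BKS}. Read with zero damping, the low frequency theorem in \cite[Section 4.1]{DEL} appears to include the two exceptional pairs without a logarithm. Our lower bound shows that they must be excluded there.
\end{remark}

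\subsection{The semilinear Cauchy problem}

We take real data in the space $\mathcal A$ with norm $\|(u_0,u_1)\|_{\mathcal A}=\|(1-\Delta)u_0\|_{L^1\cap L^2}+\|u_1\|_{L^1\cap L^2}$.

\begin{defi}
A solution to \eqref{nl} on $[0,T)$ is a real function $u\in\mathcal C([0,T),L^2\cap L^{\alpha+1})$ such that, in the sense of distributions,
\begin{equation}\label{duh}
u(t)=u^{\rm lin}(t)+\int_0^tK(t-t')*f(t',\cdot,u(t'))\,dt'.
\end{equation}
It is global if $T=\infty$.
\end{defi}

We call an exponent $q$ \emph{admissible} if
\begin{equation}\label{adm}
q>\alpha,\qquad \frac{\alpha+3}2\le q\le\alpha+1,\qquad \gamma:=\frac{n(\alpha-1)}{4q}<1.
\end{equation}

\begin{theorem}\label{T3}
Let $n\ge1$ and $\ac(n)<\alpha<\frac{n+4}{[n-4]_+}$, and assume \eqref{f}. Then there are admissible exponents $q$ with $\alpha\gamma>1$. Fix one of them. If $\|(u_0,u_1)\|_{\mathcal A}$ is small enough, then \eqref{nl} has a unique global solution, and
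\[
\|u(t)\|_{L^2}+(1+t)^{\gamma}\|u(t)\|_{L^q\cap L^{\alpha+1}}\lesssim\|(u_0,u_1)\|_{\mathcal A}.
\]
Moreover, $\|u(t)-u^+(t)\|_{L^2}\to0$ as $t\to\infty$, for some solution $u^+$ of the linear equation.
\end{theorem}

\begin{remark}
If in addition $\alpha<3$ and $(n-2)\alpha<n+6$, one may take $q=(\alpha+3)/2$, and then $\gamma=n(1/2-1/q)$. By interpolation, $u$ has the linear decay rate $t^{-n(1/2-1/r)}$ in $L^r$ for $2\le r\le q$.
\end{remark}

\begin{theorem}\label{T4}
Let $n\ge1$ and $1<\alpha\le\ac(n)$. There is a smooth function $b=b(t)$, $0\le b\le1$, with the following property. Let $g\in L^1\cap L^2$, $g\ge0$, $g\ne0$. Then for all sufficiently small $\varepsilon>0$, problem \eqref{nl} with
\[
f=b(t)|u|^\alpha,\qquad (u_0,u_1)=(0,\varepsilon g)
\]
has no global solution. Unless $n\ge3$ and $\alpha=\ac(n)$, one can take $b$ to be the $2\pi$-periodic function $b_0$ defined in Section \ref{S5}.
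\end{theorem}

In this situation a unique local solution exists, by Lemma \ref{loc} with $q=\alpha+1$.

For $n=3,4$ and $\alpha>2+2/n$, the solutions in \cite{AALE} decay at the linear rate also in $L^r$ with $r>3$. In the class \eqref{f}, that stronger conclusion does require $\alpha>2+2/n$.

\begin{prop}\label{P5}
Let $1<\alpha\le2+2/n$, $f=b_0(t)|u|^\alpha$, $u_0=0$ and $0\le u_1\in L^1\cap L^2$, $u_1\ne0$. Let $1\le r\le\infty$. Then no global solution satisfies $\|u(t)\|_{L^r}=O(t^{-\frac n4(1-\frac1r)})$ as $t\to\infty$.
\end{prop}

\begin{remark}
The exponent $\ac$ is sharp for the class \eqref{f}. For the autonomous term $f=|u|^\alpha$, small energy solutions are global by conservation of energy. In that case Theorem \ref{T3} lowers the known exponent for decay and scattering when $n\ge3$, but we do not claim that it is sharp. We do not treat the upper endpoint $\alpha=\frac{n+4}{n-4}$, above which even local existence fails \cite{AALE}.
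\end{remark}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

We have $M_p^q=\{0\}$ for $p>q$, and $M_p^q=M_{q'}^{p'}$ isometrically \cite{Ho}. So we may assume $1\le p\le q\le p'$. Fix $t>0$ and put $\tau(\lambda)=t\min\{\lambda^4,\lambda^2\}$. Define $\lambda_0$ by $\tau(\lambda_0)=1$, that is, $\lambda_0=t^{-1/4}$ for $t\ge1$ and $\lambda_0=t^{-1/2}$ for $t\le1$. For $j\ge0$ set
\[
\lambda_j=2^j\lambda_0,\qquad \tau_j=\tau(\lambda_j),\qquad \rho_j=\tau_j/\lambda_j,\qquad
B_j(p,q)=\lambda_j^{n(\frac1p-\frac1q)}\tau_j^{n(\frac1q-\frac12)}.
\]
Note that $\tau_j\ge4^j$ and $\rho_{j+1}\ge2\rho_j$.

\subsection{Estimates for one frequency}

\begin{lemma}\label{ker}
Let $A$ range over a bounded set of smooth functions supported in a fixed compact subset of $\R^n\setminus\{0\}$. Let $\tau=\tau(\lambda)\ge1$, $\rho=\tau/\lambda$ and $k=\mathcal F^{-1}\big(e^{\pm it\omega}A(\cdot/\lambda)\big)$. There is $C_0>1$ such that
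\begin{equation}\label{kerest}
|k(x)|\lesssim\lambda^n\tau^{-n/2}w_\rho(x)\Big(\mathbf 1_{\{\rho/C_0\le|x|\le C_0\rho\}}+\tau^{-1}\Big).
\end{equation}
Moreover, uniformly in $\theta\in\R$,
\begin{equation}\label{mass}
\int\phi(\xi/\lambda)^2\sin^2(t\omega(\xi)+\theta)\,d\xi\gtrsim\lambda^n.
\end{equation}
\end{lemma}

\begin{proof}
Write $t\omega(\lambda\eta)=t+\tau\Phi_\lambda(\eta)$, where $\Phi_\lambda(\eta)=(\omega(\lambda\eta)-1)/\min\{\lambda^4,\lambda^2\}$. The map $\lambda\mapsto\Phi_\lambda\in\mathcal C^\infty(\R^n\setminus\{0\})$ extends continuously to $[0,\infty]$, with $\Phi_0=|\eta|^4/2$ and $\Phi_\infty=|\eta|^2$. The radial derivatives $\omega'=2r^3/\omega$ and $\omega''=2r^2(3+r^4)/\omega^3$ are positive for $r>0$. Hence every $\Phi_\lambda$, $\lambda\in[0,\infty]$, has nonzero gradient and positive definite Hessian. By compactness, this holds uniformly on the supports of the amplitudes. With $y=x/\rho$,
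\[
k(x)=(2\pi)^{-n}e^{\pm it}\lambda^n\int e^{i\tau(y\cdot\eta\pm\Phi_\lambda(\eta))}A(\eta)\,d\eta.
\]
If $C_0$ is large and $|y|\notin[1/C_0,C_0]$, then $|y\pm\nabla\Phi_\lambda|\gtrsim1+|y|$. Integrating by parts, the integral is $O((\tau(1+|y|))^{-N})$ for every $N$. For the other $y$ it is $O(\tau^{-n/2})$ by Lemma \ref{sp}. This proves \eqref{kerest}.

The quantity $\int\phi^2\sin^2(\vartheta+\tau\Phi_\lambda)\,d\eta$ is positive and continuous in $(\vartheta,\tau,\lambda)\in[0,2\pi]\times[1,\infty)\times[0,\infty]$. One integration by parts shows that it equals $\frac12\int\phi^2+O(\tau^{-1})$ uniformly. So it is bounded below, which is \eqref{mass}.
\end{proof}

\subsection{Summation of the frequencies}

The Hardy space argument in the next proof follows the approach to oscillating multipliers of \cite{FS,Mi}. We carry it out uniformly in $t$, for low and high frequencies together.

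\begin{prop}\label{sum}
Let $k_j$ be kernels as in Lemma \ref{ker} with $\lambda=\lambda_j$. For every finitely supported complex sequence $(c_j)_{j\ge0}$,
\begin{align}
\Big\|\sum c_jk_j\Big\|_{L^q}&\lesssim\big\|\big(c_jB_j(1,q)\big)\big\|_{\ell^q}, &&1\le q\le\infty,\label{sa}\\
\Big\|\sum c_j\widehat k_j\Big\|_{M_p^q}&\lesssim\sup_j|c_j|B_j(p,q), &&1<p\le q\le p'.\label{sb}
\end{align}
\end{prop}

\begin{proof}
The annuli $\rho_j/C_0\le|x|\le C_0\rho_j$ have bounded overlap, and $\sum\tau_j^{-1}\lesssim1$. Thus \eqref{kerest} gives
\[
\sum_j\frac{|k_j(x)|}{B_j(1,\infty)}\lesssim1,\qquad \|k_j\|_{L^1}\lesssim\tau_j^{n/2}=B_j(1,1).
\]
This proves \eqref{sa} for $q=\infty$. For $q<\infty$, H\"older's inequality gives
\[
\Big|\sum c_jk_j\Big|^q\lesssim\sum|c_j|^qB_j(1,\infty)^{q-1}|k_j|.
\]
Integrating and using $B_j(1,\infty)^{q-1}B_j(1,1)=B_j(1,q)^q$, we obtain \eqref{sa}.

The inequality in \eqref{sb} holds at $(2,2)$ by Plancherel's theorem and at $(1,\infty)$ by \eqref{sa}. We claim that it holds at $(1,1)$ if the domain $L^1$ is replaced by $\mathcal H^1$. By Lemma \ref{atom} and translation invariance, it suffices to show that
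\begin{equation}\label{at}
\sum_j\tau_j^{-n/2}\|k_j*g\|_{L^1}\lesssim1
\end{equation}
whenever $g$ is supported in $\{|x|\le r\}$, $\int g=0$ and $\|g\|_{L^2}\le r^{-n/2}$. Note that $\|g\|_{L^1}\lesssim1$.

If $\lambda_jr\le1$, we use $\int g=0$ and apply Lemma \ref{ker} to $\lambda_j^{-1}\nabla k_j$:
\[
\tau_j^{-n/2}\|k_j*g\|_{L^1}\lesssim\tau_j^{-n/2}r\|\nabla k_j\|_{L^1}\lesssim\lambda_jr.
\]
If $\lambda_jr>1$, we use the Cauchy--Schwarz inequality and Plancherel's theorem on the ball $|x|\le C_0\rho_j+r$, and \eqref{kerest} outside it:
\[
\tau_j^{-n/2}\|k_j*g\|_{L^1}\lesssim\tau_j^{-n/2}\Big(\frac{\rho_j+r}{r}\Big)^{n/2}+\tau_j^{-1}
\lesssim(\lambda_jr)^{-n/2}+\tau_j^{-n/2}+\tau_j^{-1}.
\]
Summing these geometric series gives \eqref{at}.

Now $\log B_j(p,q)$ is a real affine function of $(1/p,1/q)$. Given $|e_j|\le1$, the operators $\sum e_jB_j(p,q)^{-1}k_j*$ therefore form an analytic family along any segment in the $(1/p,1/q)$ plane. The moduli of the coefficients depend only on the real part of the parameter. Theorem \ref{int}, applied between $\mathcal H^1\to L^1$ and $L^2\to L^2$, gives \eqref{sb} for $1<p=q\le2$. Every other pair in \eqref{sb} lies on a segment joining one of these to $(p,q)=(1,\infty)$. A second application of Theorem \ref{int} ends the proof.
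\end{proof}

\subsection{The norm of the multiplier}

\begin{prop}\label{norm}
Let $1\le p\le q\le p'$, $m=m_{s,\theta}(t,\cdot)$ and $N_j=\omega(\lambda_j)^{-s}B_j(p,q)$. Put $r=q$ if $p=1$, and $r=\infty$ if $p>1$. Then
\[
\|(N_j)\|_{\ell^r}\lesssim\|m\|_{M_p^q}\lesssim\|(N_j)\|_{\ell^r}+\|\chi(2\,\cdot/\lambda_0)m\|_{M_p^q}.
\]
\end{prop}

\begin{proof}
Define real even functions $g_j$ by $\widehat g_j=\omega(\lambda_j)^s\phi(\cdot/\lambda_j)m$. Each is a sum of two kernels as in Lemma \ref{ker}, so \eqref{sa} and \eqref{sb} hold for the $g_j$. In $\mathcal S'$ we have
\[
m=\chi(2\,\cdot/\lambda_0)m+\sum_{j\ge0}\omega(\lambda_j)^{-s}\widehat g_j.
\]
We apply Proposition \ref{sum} to the partial sums. Passing to the limit, weak-$*$ if $q>1$ and in norm if $q=1$, gives the upper bound.

For the lower bound, note that $B_j(1,q)B_j(1,q')=\lambda_j^n$. Let first $p>1$ and $\widehat v=\phi(\cdot/\lambda_j)$, so that $\|v\|_{L^p}\simeq\lambda_j^{n/p'}$. By Plancherel's theorem, \eqref{mass} and \eqref{sa},
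\[
\omega(\lambda_j)^{-s}\lambda_j^n\lesssim\int(m(D)v)\,g_j\,dx\lesssim\|m\|_{M_p^q}\,\lambda_j^{n/p'}B_j(1,q').
\]
This says that $N_j\lesssim\|m\|_{M_p^q}$.

Let now $p=1$. Take $c_0,\dots,c_J\ge0$ and $\widehat v=\chi(\cdot/\lambda_{J+1})$, so that $\|v\|_{L^1}\simeq1$. Since $\phi\ge\phi^2$, the same three facts give
\[
\sum_{j\le J}N_j\,c_jB_j(1,q')=\sum_{j\le J}c_j\omega(\lambda_j)^{-s}\lambda_j^n
\lesssim\int(m(D)v)\sum_{j\le J}c_jg_j\,dx
\lesssim\|m\|_{M_1^q}\big\|\big(c_jB_j(1,q')\big)\big\|_{\ell^{q'}}.
\]
By duality, $\|(N_j)\|_{\ell^q}\lesssim\|m\|_{M_1^q}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
With $\beta=\frac1p+\frac3q-2$ and $d=d(p,q)$, we have
\[
N_j\simeq t^{n(\frac1q-\frac12)}
\begin{cases}
\lambda_j^{n\beta}, & \lambda_j\le1,\\
\lambda_j^{2(d-s)}, & \lambda_j\ge1.
\end{cases}
\]
The function $\chi(2\,\cdot/\lambda_0)m$ lies in $\mathcal C_c^\infty\subset M_p^q$. Hence $m\in M_p^q$ if and only if $d<s$, or $d=s$ and $r=\infty$. Since $d(1,\infty)=0$, these are the stated ranges. Assume from now on that $(p,q)$ is in the range.

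Let $t\ge1$. Since $t\omega(\lambda_0\eta)=t+|\eta|^4/(1+\omega(\lambda_0\eta))$, the functions $\chi(2\eta)m(\lambda_0\eta)$ are bounded in $\mathcal C_c^\infty$. By scaling and Young's inequality,
\[
\|\chi(2\,\cdot/\lambda_0)m\|_{M_p^q}\lesssim\lambda_0^{n(\frac1p-\frac1q)}\simeq N_0.
\]
So $\|m\|_{M_p^q}\simeq\|(N_j)\|_{\ell^r}$. This is $\simeq t^{n(\frac1q-\frac12)}$ if $\beta>0$, and $\simeq N_0\simeq t^{-\frac n4(\frac1p-\frac1q)}$ if $\beta<0$. In both cases the power is $t^{-\Gamma(p,q)}$. If $\beta=0$, the two powers agree, and the $\simeq\log(e+t)$ indices with $\lambda_j\le1$ produce the factor $(\log(e+t))^{1/r}$. Finally, $\beta=0$ and $r<\infty$ hold together only for $(p,q)=(1,3)$, where $r=3$. This proves \eqref{long} and Theorem \ref{T2}.

Let $t\le1$ and $m=\widehat K$. Then $m(\lambda_0\eta)=tF(t^2+|\eta|^4)$, where $F(z)=\sin\sqrt z/\sqrt z$ is entire. So the low frequency term is $\lesssim t\lambda_0^{n(\frac1p-\frac1q)}\simeq N_0$. All $\lambda_j$ are at least $1$, so $\|(N_j)\|_{\ell^r}\simeq N_0$. This proves \eqref{short}.
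\end{proof}

\section{Proof of the global existence result}

We use the contraction scheme of \cite{Str}. The gain comes from using the pair $(q/\alpha,q)$, which need not lie on the conjugate line or on the edge $p=1$. Only estimates with $d<1$ are needed, and for $K$ itself these are already in \cite{AALE}.

\begin{lemma}\label{loc}
Assume \eqref{f} and let $q$ be admissible. Put $Y=L^q\cap L^{\alpha+1}$ and
\[
J(T)=1+\int_0^T(1+t)^{-\alpha\gamma}dt.
\]
For data in $\mathcal A$, problem \eqref{nl} has a local solution, and solutions are unique. There is $c>0$ such that, if $T\in(0,\infty]$ and $\|(u_0,u_1)\|_{\mathcal A}^{\alpha-1}J(T)\le c$, then the solution exists on $[0,T)$ and
\[
\|u(t)\|_Y\lesssim(1+t)^{-\gamma}\|(u_0,u_1)\|_{\mathcal A},\qquad0\le t<T.
\]
\end{lemma}

\begin{proof}
By \eqref{adm}, $2<q\le\alpha+1$ and $n(\alpha-1)<4(\alpha+1)$. Hence $H^2\subset L^2\cap L^{\alpha+1}\subset Y$. Let $p=q/\alpha\in(1,2)$, $Z=L^p\cap L^{(\alpha+1)/\alpha}$ and $r\in\{q,\alpha+1\}$. We have
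\[
1\le\frac{\alpha+1}r\le\frac1p+\frac1r\le\frac{\alpha+1}q,\qquad \frac1p+\frac3r\le\frac{\alpha+3}q\le2.
\]
The first chain shows that $d(p,r)$ and $d(r/\alpha,r)$ are at most $\frac n2\big(\frac{\alpha+1}q-1\big)$. This is at most $\gamma<1$, because $2q\ge\alpha+3$. The two chains also give $\Gamma(p,r)=\frac n4(\frac1p-\frac1r)\ge\gamma$.

For $t\ge1$ we apply \eqref{long} to the pair $(p,r)$. For $t\le1$ we apply \eqref{short} to the pair $(r/\alpha,r)$, which gives a bound $t^{1-2\gamma}\le t^{-\gamma}$. Therefore
\begin{equation}\label{ZY}
\|K(t)*F\|_Y\lesssim t^{-\gamma}\|F\|_Z,\qquad t>0.
\end{equation}
By Mikhlin's theorem, $\|\omega(D)u_0\|_{L^p}\lesssim\|(1-\Delta)u_0\|_{L^p}$. Using Theorem \ref{T2} with $s=1$ for $t\ge1$, and $H^2\subset Y$ for $t\le1$, we get
\[
\|u^{\rm lin}(t)\|_Y\lesssim(1+t)^{-\gamma}\|(u_0,u_1)\|_{\mathcal A}.
\]
By \eqref{f} and H\"older's inequality,
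\begin{equation}\label{lip}
\|f(t,\cdot,u)-f(t,\cdot,v)\|_Z\lesssim\|u-v\|_Y(\|u\|_Y+\|v\|_Y)^{\alpha-1}.
\end{equation}
Splitting the integral at $t/2$, we find
\[
\int_0^t(t-t')^{-\gamma}(1+t')^{-\alpha\gamma}dt'\lesssim\min\{1,t^{1-\gamma}\}(1+t)^{-\gamma}J(t).
\]
Let $X(T)$ be the space of $u\in\mathcal C([0,T),Y)$ with finite norm $\sup_t(1+t)^\gamma\|u(t)\|_Y$, and let $\mathcal Nu$ be the right side of \eqref{duh}. It is continuous in $Y$ because the singularity in \eqref{ZY} is integrable. We have shown that $\|\mathcal N0\|_{X(T)}\lesssim\|(u_0,u_1)\|_{\mathcal A}$ and
\[
\|\mathcal Nu-\mathcal Nv\|_{X(T)}\lesssim\min\{1,T^{1-\gamma}\}J(T)\,\|u-v\|_{X(T)}\big(\|u\|_{X(T)}+\|v\|_{X(T)}\big)^{\alpha-1}.
\]
So $\mathcal N$ is a contraction on a ball of radius $C\|(u_0,u_1)\|_{\mathcal A}$, either for small $T$ or under the stated condition. The fixed point is continuous in $L^2$, since $\omega(D)^{-1}$ maps $L^{(\alpha+1)/\alpha}$ into $L^2$. Uniqueness follows from \eqref{ZY} and \eqref{lip} on successive short intervals.
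\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The number $\gamma=\gamma(q)$ is continuous and decreasing in $q$. Put $q_0=\max\{\alpha,(\alpha+3)/2\}$. The condition $\alpha>\ac$ means exactly that $\gamma(q_0)>1/\alpha$, and the upper bound on $\alpha$ means that $\gamma(\alpha+1)<1$. Hence some $q\in(q_0,\alpha+1]$ satisfies $1/\alpha<\gamma<1$.

If $q$ is admissible and $\alpha\gamma>1$, then $J(\infty)<\infty$ and Lemma \ref{loc} applies with $T=\infty$. Furthermore,
\[
\int_0^\infty\|\omega(D)^{-1}f(t,\cdot,u(t))\|_{L^2}\,dt\lesssim\|(u_0,u_1)\|_{\mathcal A}^\alpha.
\]
This gives the $L^2$ bound. It also gives the convergence to the function $u^+$ obtained by extending the integral in \eqref{duh} to $(0,\infty)$.
\end{proof}

\section{Proof of the non-existence results}\label{S5}

We compare an upper bound for the integral of the source with a lower bound forced by an outgoing wave. Miyazaki and Sobajima \cite{MS} used a strategy of this kind to rule out scattering states for the Schr\"odinger equation with nonlinearity $|u|^p$ below the Strauss exponent. Here no scattering is assumed, so we must prove that the outgoing wave survives. Testing against linear solutions, and against their superpositions in the critical case, is familiar from the wave equation; see \cite{ISW}.

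\subsection{The coefficient and the test functions}

Fix a smooth $2\pi$-periodic function $b_0$ with $0\le b_0\le1$, such that $b_0=1$ on $[-1/2,1/2]$ and $b_0=0$ wherever $\cos t\le1/2$. By the \emph{critical case} we mean the case $n\ge3$, $\alpha=\ac(n)$ of Theorem \ref{T4}. Outside it we take $b=b_0$ and call every $T\ge10$ \emph{good}. In the critical case we put
\[
T_k=\exp(3^k),\qquad S_k=kT_k.
\]
We then choose a smooth $b$ with $0\le b\le b_0$, such that $b=0$ on $[T_k,S_k]$ for $k\ge2$, and $b=b_0$ outside $\bigcup_{k\ge2}(T_k-1,S_k+1)$. We call $T\ge10$ \emph{good} if $T\notin\bigcup_{k\ge2}(T_k/3,2S_k)$. In all cases, $b=b_0$ on $[T,2T]$ when $T$ is good.

Suppose that $u$ is a global solution with $u_0=0$ and $0\le u_1\in L^1\cap L^2$, $u_1\ne0$. Define
\[
d\mu=b(t)|u|^\alpha\,dx\,dt,\qquad M(R)=\int_{t\le R^4}w_R\,d\mu,\qquad
a=n-\frac4{\alpha-1},\qquad \nu=1+n-\frac{n\alpha}2-a.
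\]
The function $M$ is finite and nondecreasing, and $\cos t\ge1/2$ on the support of $\mu$. In the proof of Theorem \ref{T4}, no implicit constant depends on $\varepsilon$ or $k$.

Let $T$ be good. Fix a smooth nonnegative bump supported in $[-1/2,1/2]$ with integral $1$. Let $\zeta(0)=1$, and let $-\zeta'$ be the average of the translates of this bump by the $\simeq T$ points of $2\pi\mathbb Z\cap[T+1,2T-1]$. Put $\eta_T=\zeta^N$ with a fixed integer $N\ge2\alpha'$. Then $\eta_T=1$ on $[0,T]$ and $\eta_T=0$ on $[2T,\infty)$. Since $b=1$ on the support of $\zeta'$ and $N-2\ge N/\alpha$,
\[
|\eta_T'|+|\eta_T''|\lesssim T^{-1}(b\eta_T)^{1/\alpha}\mathbf 1_{[T,2T]}.
\]
For real $h\in\bigcap_sH^s$ and $0<\lambda\le1$, let $\psi_\lambda(t)=\cos(t\omega(D))[h(\lambda\,\cdot)]$. This function solves the linear equation. By \eqref{duh}, $u$ satisfies \eqref{nl} in a Sobolev space of negative order, so we may test against $\eta_T\psi_\lambda$:
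\begin{equation}\label{id}
P(T,\lambda):=\int u_1(x)h(\lambda x)\,dx+\int\eta_T\psi_\lambda\,d\mu=\iint u\,(2\eta_T'\partial_t\psi_\lambda+\eta_T''\psi_\lambda)\,dx\,dt.
\end{equation}
If $|\psi_\lambda|+|\partial_t\psi_\lambda|\le Bw_R$ for $T\le t\le2T$, then H\"older's inequality gives
\begin{equation}\label{hol}
|P(T,\lambda)|\lesssim BT^{-1/\alpha}R^{n/\alpha'}\Big(\int_{t\ge T}\eta_Tw_R\,d\mu\Big)^{1/\alpha}.
\end{equation}

\begin{lemma}\label{test}
Let $0<\lambda\le1$.
\begin{itemize}
\item[(i)] If $h=G$ or $h=G*w$ with $G\in\mathcal S$, and $t\lambda^4\le1$, then
\[
|\psi_\lambda(t,x)-h(\lambda x)\cos t|\lesssim t\lambda^4w(\lambda x),\qquad|\partial_t\psi_\lambda(t,x)|\lesssim w(\lambda x).
\]
\item[(ii)] Let $\widehat h\in\mathcal C_c^\infty(\R^n\setminus\{0\})$. If $T$ is good, $T\lambda^4\ge1$ and $R=T\lambda^3$, then
\begin{equation}\label{rad}
\lambda^a|P(T,\lambda)|\lesssim\Big((T\lambda^4)^{-\nu}R^{-a}\int_{T\le t\le2T}w_R\,d\mu\Big)^{1/\alpha}.
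\end{equation}
If $S\lambda^4\ge1$, then
\begin{equation}\label{tail}
\int_{t\ge S}|\psi_\lambda|\,d\mu\lesssim\sum_{j\ge1}(2^jS\lambda^4)^{-n/2}M(2^jS\lambda^3).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\psi_\lambda(t,x)=[\cos(t\omega(\lambda D))h](\lambda x)$ and $t\omega(\lambda\xi)=t+t\lambda^4|\xi|^4/(1+\omega(\lambda\xi))$. Hence the functions
\[
(t\lambda^4)^{-1}\big(\cos(t\omega(\lambda\xi))-\cos t\big)\widehat G(\xi),\qquad \omega(\lambda\xi)\sin(t\omega(\lambda\xi))\widehat G(\xi)
\]
stay in a bounded subset of $\mathcal S$. The claim follows, because $|F|+|F*w|\lesssim w$ uniformly for $F$ in a bounded subset of $\mathcal S$.

(ii) Lemma \ref{ker}, with the amplitudes $\widehat h$ and $\omega(\lambda\,\cdot)\widehat h$, gives
\[
|\psi_\lambda|+|\partial_t\psi_\lambda|\lesssim(t\lambda^4)^{-n/2}w_{t\lambda^3},\qquad t\lambda^4\ge1.
\]
So \eqref{hol} holds with $B\simeq(T\lambda^4)^{-n/2}$. This is \eqref{rad}, by the definitions of $a$ and $\nu$. For \eqref{tail}, we split into the intervals $[2^{j-1}S,2^jS]$ and use $2^jS\le(2^jS\lambda^3)^4$.
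\end{proof}

\subsection{The upper bound and the case $\alpha\le1+4/n$}\label{S52}

Let $T=R^4$ be good. Take $h=e^{-|x|^2}*w\simeq w$ and $\lambda=(\delta_0/T)^{1/4}$, with a small fixed $\delta_0>0$. By Lemma \ref{test}(i), for $t\le2T$ we have $|\psi_\lambda|+|\partial_t\psi_\lambda|\lesssim w_R$ everywhere, and $\psi_\lambda\gtrsim w_R$ on the support of $\mu$. So \eqref{hol} gives
\begin{equation}\label{fuj}
\int u_1w_R\,dx+\int\eta_Tw_R\,d\mu\lesssim P(T,\lambda)\lesssim R^{a/\alpha'}\Big(\int_{t\ge T}\eta_Tw_R\,d\mu\Big)^{1/\alpha}.
\end{equation}
Since $u_1\ge0$, it follows that
\begin{equation}\label{up}
M(R)\lesssim R^a\qquad\text{whenever $R^4$ is good}.
\end{equation}
If $\alpha\le1+4/n$, then $a\le0$, and $\mu$ is finite by monotone convergence. The right side of \eqref{fuj} then tends to $0$ as $R\to\infty$, which contradicts $\int u_1>0$. This proves Theorem \ref{T4} for $\alpha\le1+4/n$, and in particular for $n=1,2$.

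\subsection{The lower bound and the case $1+4/n<\alpha<\ac$}

Let now $n\ge3$, $1+4/n<\alpha\le\ac$ and $u_1=\varepsilon g$. Then $a>0$ and $\alpha<3$. The exponent $q=(\alpha+3)/2$ is admissible, with $\gamma=\frac{n(\alpha-1)}{2(\alpha+3)}\le1/\alpha$. Put $\kappa=n/2-a$. A direct computation gives
\begin{equation}\label{num}
\nu=\frac{\alpha+3}{\alpha-1}(1-\alpha\gamma),\qquad(\alpha-1)\kappa=4-(\alpha+3)\gamma>1-\alpha\gamma\ge0.
\end{equation}
Thus $0<a<n/2$ and $\nu\ge0$, and $\nu=0$ only in the critical case.

We first extend \eqref{up} to all scales. If $R_*=1$, or if we are in the critical case and $R_*=S_k^{1/4}$ with $k\ge2$, then
\begin{equation}\label{up2}
M(\rho R_*)\lesssim\big(R_*\,\rho\log(2\rho)\big)^a,\qquad\rho\ge1.
\end{equation}
Indeed, by \eqref{up} and monotonicity we need only consider $T=(\rho R_*)^4\in(T_l/3,2S_l)$ for some $l\ge2$. Since $2S_l$ is good, $M(\rho R_*)\lesssim S_l^{a/4}$. If $R_*^4=S_l$, we are done. Otherwise $R_*^4\le S_{l-1}$, so that $\rho^4\ge T_l/(3S_{l-1})\ge T_{l-1}$. Then $l\lesssim\log(2\rho)$, and $S_l\le3lT$ gives \eqref{up2}.

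\begin{lemma}\label{low}
If $\varepsilon$ is small enough, then for every good $T$,
\begin{equation}\label{lb}
\int_{T\le t\le2T}w_T\,d\mu\gtrsim\varepsilon^\alpha T^{a+\nu}.
\end{equation}
\end{lemma}

\begin{proof}
By density in $L^2$, there is a real $h$ with $\widehat h\in\mathcal C_c^\infty(\R^n\setminus\{0\})$ and $\int gh=1$. By \eqref{num}, we can choose $\sigma$ with
\[
\sigma\kappa>1,\qquad\sigma(1-\alpha\gamma)<\alpha-1.
\]
Let $S=\varepsilon^{-\sigma}$. Then $\varepsilon^{\alpha-1}J(S)\lesssim\varepsilon^{\alpha-1}S^{1-\alpha\gamma}\log S\to0$ as $\varepsilon\to0$. So Lemma \ref{loc}, including its uniqueness statement, applies to $u$ on $[0,S)$. The Hausdorff--Young inequality gives $\|\psi_1(t)\|_{L^{\alpha+1}}\lesssim1$, and hence
\[
\int_{t\le S}|\psi_1|\,d\mu\lesssim\int_0^S\|u(t)\|_{L^{\alpha+1}}^\alpha\,dt\lesssim\varepsilon^\alpha J(S)=o(\varepsilon).
\]
For later times, \eqref{tail} and \eqref{up2} with $R_*=1$ give
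\[
\int_{t\ge S}|\psi_1|\,d\mu\lesssim S^{-\kappa}(\log S)^a=o(\varepsilon).
\]
For small $\varepsilon$ we conclude that $P(T,1)\ge\varepsilon/2$ for every good $T$. Now \eqref{rad} with $\lambda=1$ gives \eqref{lb}.
\end{proof}

The left side of \eqref{lb} is at most $M(T)$. If $\alpha<\ac$, every $T\ge10$ is good and $\nu>0$. Then \eqref{lb} contradicts \eqref{up} as $T\to\infty$. This proves Theorem \ref{T4} outside the critical case.

\subsection{The critical case}

Here $\nu=0$, so the two bounds have the same order. We gain an unbounded factor by testing with many frequencies at once. We need a profile whose superposition is positive.

\begin{lemma}\label{Q}
There is a smooth function $Q\simeq\langle x\rangle^{-a}$ such that $h=aQ+x\cdot\nabla Q$ satisfies $\widehat h\in\mathcal C_c^\infty(\R^n\setminus\{0\})$.
\end{lemma}

\begin{proof}
Take an even $G\ge0$ with $\widehat G\in\mathcal C_c^\infty$ and $\widehat G(0)=1$. Since $0<a<n$, we have $|x|^{-a}*G\simeq\langle x\rangle^{-a}$. For $0<\theta<1$ put
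\[
\widehat G_\theta=\widehat G+(1-\widehat G)\chi(\cdot/\theta),\qquad Q=|x|^{-a}*G_\theta.
\]
Then $G_\theta-G=\theta^nF_\theta(\theta\,\cdot)$, where $\widehat F_\theta=(1-\widehat G(\theta\,\cdot))\chi\to0$ in $\mathcal S$ as $\theta\to0$. Therefore
\[
\big||x|^{-a}*(G_\theta-G)\big|\le o(1)\,\theta^a\langle\theta x\rangle^{-a}\le o(1)\langle x\rangle^{-a},
\]
and $Q\simeq\langle x\rangle^{-a}$ for a small fixed $\theta$. Since $\widehat Q=c|\xi|^{a-n}\widehat G_\theta$, we get
\[
\widehat h=(a-n-\xi\cdot\nabla)\widehat Q=-c|\xi|^{a-n}\,\xi\cdot\nabla\widehat G_\theta.
\]
This has compact support, and it vanishes near the origin, where $\widehat G_\theta=1$.
\end{proof}

We use this $h$, and fix $\varepsilon$ so that \eqref{lb} holds. Let $\delta\in(0,1)$ be a constant chosen below. For large $k$ set
\[
R_-=(T_k/\delta)^{1/4},\qquad R_+=S_k^{1/4},\qquad\Lambda=[1/R_+,1/R_-],\qquad L=\int_\Lambda\dl=\tfrac14\log(\delta k),
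\]
\[
\Psi=\int_\Lambda\lambda^a\psi_\lambda\,\dl,\qquad W(x)=\int_\Lambda\lambda^aw(\lambda x)\,\dl.
\]
We estimate $\int_{t\le T_k}\Psi\,d\mu$ from both sides.

\medskip
\noindent\emph{Estimate from below.} Since $\lambda\partial_\lambda(\lambda^aQ(\lambda x))=\lambda^ah(\lambda x)$,
\[
\Psi(0,x)=R_-^{-a}Q(x/R_-)-R_+^{-a}Q(x/R_+).
\]
The first term is $\simeq(R_-+|x|)^{-a}\gtrsim W(x)$, and the second is $O(R_+^{-a})$. We use this for $|x|\le R_+$. For $|x|\ge R_+$ we have instead $|\Psi(0,x)|\lesssim W(x)\lesssim R_+^{-a}w_{R_+}(x)$. Hence, on all of $\R^n$,
\[
\Psi(0,\cdot)\ge cW-CR_+^{-a}w_{R_+},
\]
with $c,C>0$ independent of $\delta$ and $k$. For $t\le T_k$ and $\lambda\in\Lambda$ we have $t\lambda^4\le\delta$. So Lemma \ref{test}(i) gives $|\Psi(t,\cdot)-\Psi(0,\cdot)\cos t|\lesssim\delta W$. We fix $\delta$ so small that
\[
\Psi\ge\tfrac c4W-CR_+^{-a}w_{R_+}\qquad\text{for }t\le T_k,\ \cos t\ge\tfrac12.
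\]
Since $\log R_\pm=3^k/4+O(\log k)$, for large $k$ every $T\in[R_-,R_+]$ is good and satisfies $2T\le T_k$. Applying \eqref{lb} with $T=1/\lambda$ gives $\int_{t\le T_k}W\,d\mu\gtrsim\varepsilon^\alpha L$. Also $R_+^{-a}M(R_+)\lesssim1$, by \eqref{up2}. Thus
\begin{equation}\label{c1}
\int_{t\le T_k}\Psi\,d\mu\ge c_1\varepsilon^\alpha L-C_1.
\end{equation}

\noindent\emph{Estimate from above.} Keep $k$ fixed and take $R=T_l^{1/2}$ with $l$ very large. Then $R^4$ is good. For every $\lambda\in\Lambda$ the time $T_\lambda=R\lambda^{-3}$ is also good, and $S_k\le T_\lambda\le R^4/2$. Put
\[
e(\lambda)=R^{-a}\int_{T_\lambda\le t\le2T_\lambda}w_R\,d\mu.
\]
For each $t$, the set of $\lambda$ with $T_\lambda\le t\le2T_\lambda$ has $d\lambda/\lambda$ measure at most $\frac13\log2$. By Fubini's theorem and \eqref{up},
\[
\int_\Lambda e(\lambda)\,\dl\lesssim R^{-a}M(R)\lesssim1.
\]
Next let $z=\lambda R_+\ge1$. By \eqref{tail} with $S=S_k=R_+^4$, and \eqref{up2} with $R_*=R_+$,
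\[
\lambda^a\int_{t\ge S_k}|\psi_\lambda|\,d\mu\lesssim\sum_{j\ge1}(2^jz^4)^{-\kappa}\big(\log(2^{j+1}z^3)\big)^a\lesssim z^{-\kappa}.
\]
The measure $\mu$ vanishes for $T_k\le t\le S_k$. So \eqref{rad}, with $T=T_\lambda$ and $\nu=0$, yields
\[
\lambda^a\Big|\int_{t\le T_k}\psi_\lambda\,d\mu\Big|\lesssim\varepsilon\lambda^a+(\lambda R_+)^{-\kappa}+e(\lambda)^{1/\alpha}.
\]
Integrating over $\Lambda$ and using H\"older's inequality, we obtain
\begin{equation}\label{c2}
\int_{t\le T_k}\Psi\,d\mu\lesssim1+L^{1/\alpha'}.
\end{equation}
By \eqref{c1} and \eqref{c2}, $\varepsilon^\alpha L\lesssim1+L^{1/\alpha'}$. This fails as $k\to\infty$, because $L\to\infty$ and $\alpha'>1$. Theorem \ref{T4} is proved. \qed

\subsection{Proof of Proposition \ref{P5}}

Here $b=b_0$, and every $T\ge10$ is good. Suppose that the stated decay holds. Take the test function of Section \ref{S52} with $T=R^4$ large. The first inequality in \eqref{fuj}, together with \eqref{id}, gives
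\[
M(R)\lesssim T^{-1}\int_T^{2T}\|u(t)\|_{L^r}\|w_R\|_{L^{r'}}\,dt\lesssim1.
\]
So $\mu$ is finite. Now take a real $h$ with $\widehat h\in\mathcal C_c^\infty(\R^n\setminus\{0\})$ and $h(0)=1$. The functions $\psi_\lambda$ are uniformly bounded and tend pointwise to $\cos t$ as $\lambda\to0$. By dominated convergence,
\[
\lim_{\lambda\to0}\lim_{T\to\infty}P(T,\lambda)=\int u_1\,dx+\int\cos t\,d\mu>0.
\]
Fix $\lambda$ for which the inner limit is positive. For large $T$, \eqref{rad} gives
\[
\mu([T,2T]\times\R^n)\ge c\,T^{1+n-n\alpha/2}\ge c>0,
\]
since $\alpha\le2+2/n$. This contradicts the finiteness of $\mu$. \qed

\appendix
\section{Auxiliary results}

\begin{lemma}[Stationary phase, see {\cite[Chapter 8]{SS}}]\label{sp}
Let $A$ be smooth and supported in a compact set $E\subset\R^n$. Let $\Phi$ be real and smooth in a neighbourhood $U$ of $E$, with $|\det\nabla^2\Phi|\ge c>0$ on $E$. Then $|\int e^{i\tau\Phi}A\,d\eta|\le C\tau^{-n/2}$ for $\tau\ge1$. The constant depends only on $E$, $U$, $c$ and on bounds for finitely many derivatives of $A$ and $\Phi$.
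\end{lemma}

\begin{lemma}[Atomic decomposition, see {\cite[Chapter III]{St}}]\label{atom}
Every $v\in\mathcal H^1(\R^n)$ is an $L^1$ convergent sum $\sum c_ig_i$ with $\sum|c_i|\lesssim\|v\|_{\mathcal H^1}$. Here each $g_i$ is supported in a ball of some radius $r_i$, and satisfies $\int g_i=0$ and $\|g_i\|_{L^2}\le r_i^{-n/2}$.
\end{lemma}

\begin{theorem}[Analytic interpolation, a special case of \cite{St56,FS}]\label{int}
Let $U_zv=\sum_{j\le J}e^{a_jz}k_j*v$, with $a_j\in\R$ and $k_j\in\mathcal S$. Suppose that $U_z:L^{p_l}\to L^{q_l}$ has norm at most $1$ whenever $\operatorname{Re}z=l$, for $l=0,1$. Let $0<\vartheta<1$ and
\[
\frac1p=\frac{1-\vartheta}{p_0}+\frac\vartheta{p_1},\qquad\frac1q=\frac{1-\vartheta}{q_0}+\frac\vartheta{q_1}.
\]
Then the norm of $U_\vartheta:L^p\to L^q$ is bounded by a constant depending only on $n$ and the exponents. If $p_0=q_0=1$ and $p_1=q_1=2$, the same holds with the domain $L^{p_0}$ replaced by $\mathcal H^1$.
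\end{theorem}

\begin{thebibliography}{99}
\bibitem{AALE} A. Arias Junior, H. S. Aslan, A. Lagioia, M. R. Ebert, $L^p-L^q$ estimates for solutions to the plate equation with mass term, arXiv:2406.17211.
\bibitem{BKS} M. Ben-Artzi, H. Koch, J.-C. Saut, Dispersion estimates for fourth order Schr\"odinger equations, C. R. Acad. Sci. Paris S\'er. I 330 (2000), 87--92.
\bibitem{DEL} M. D'Abbicco, M. R. Ebert, A. Lagioia, Dispersive-dissipative estimates for Boussinesq and other generalized wave equations, arXiv:2606.00276.
\bibitem{FS} C. Fefferman, E. M. Stein, $H^p$ spaces of several variables, Acta Math. 129 (1972), 137--193.
\bibitem{GPW} Z. Guo, L. Peng, B. Wang, Decay estimates for a class of wave equations, J. Funct. Anal. 254 (2008), 1642--1660.
\bibitem{Ho} L. H\"ormander, Estimates for translation invariant operators in $L^p$ spaces, Acta Math. 104 (1960), 93--140.
\bibitem{ISW} M. Ikeda, M. Sobajima, K. Wakasa, Blow-up phenomena of semilinear wave equations and their weakly coupled systems, J. Differential Equations 267 (2019), 5165--5201.
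\bibitem{Le} S. P. Levandosky, Decay estimates for fourth order wave equations, J. Differential Equations 143 (1998), 360--413.
\bibitem{MSW} B. Marshall, W. Strauss, S. Wainger, $L^p-L^q$ estimates for the Klein--Gordon equation, J. Math. Pures Appl. 59 (1980), 417--440.
\bibitem{Mi} A. Miyachi, On some singular Fourier multipliers, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981), 267--315.
\bibitem{MS} H. Miyazaki, M. Sobajima, Threshold for the existence of scattering states for nonlinear Schr\"odinger equations without gauge invariance, arXiv:2503.07983.
\bibitem{St56} E. M. Stein, Interpolation of linear operators, Trans. Amer. Math. Soc. 83 (1956), 482--492.
\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{SS} E. M. Stein, R. Shakarchi, \emph{Functional Analysis}, Princeton University Press, 2011.
\bibitem{Str} W. A. Strauss, Nonlinear scattering theory at low energy, J. Funct. Anal. 41 (1981), 110--133.
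\end{thebibliography}

\end{document}
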